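\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\reg}{\mathsf{reg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Upper tails of power-weighted edge lengths]{Upper tails of power-weighted edge lengths: from directed forests to Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and Willhalm determined the upper large deviations of $\sum_e|e|^\alpha$, $\alpha>d$, for Poisson-based networks satisfying six conditions. We remove two of these conditions and weaken a third, which proves their conjecture on the directed spanning forest. We then treat the Delaunay, Gabriel and relative neighborhood graphs, where the speed is different and contains a logarithm. We find this speed for all $d\ge2$ and all $\alpha>0$. In the plane, we compute the rate in closed form for all three graphs and all $\alpha>0$.
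\end{abstract}

\maketitle

\section{Introduction}

The sum of power-weighted edge lengths $\sum_e|e|^\alpha$ is a basic measure for the cost of a network in Euclidean space. When the vertices form a Poisson process in a window of volume $n^d$, its typical behavior is described by laws of large numbers and central limit theorems \cite{PY01,PY03}. Much less is known about the probability that it exceeds its mean by a positive fraction.

Such an excess can be spread over the whole window, which leads to large deviations at speed $n^d$ \cite{SY}. It can also be produced by a small condensate, as for the edge count in the Gilbert graph \cite{CH}. Hirsch and Willhalm \cite{HW} proved that for $\alpha>d$ condensation occurs in a class of networks containing the $k$-nearest neighbor graphs and the planar circle-based $\beta$-skeletons. The speed is $n^{d^2/\alpha}$, and the rate solves a geometric optimization problem. They conjectured a corresponding result for the directed spanning forest (DSF). They also explained why the Delaunay graph (DT), the Gabriel graph (GG) and the relative neighborhood graph (RNG) should behave differently: one empty region can carry many almost parallel edges. The closest result for these graphs that we know is due to Talagrand \cite[Section 11.4]{Tal}. He proved a concentration inequality for the length of the planar GG and sketched, using two parallel rows of points, why its exponent is optimal up to logarithmic terms. Limit laws for the single longest edge in empty region graphs were obtained recently in \cite{SST}.

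In this paper, we first prove the theorem of \cite{HW} without the assumption that inserting a point affects boundedly many vertices, without the continuity assumption, and with a weaker form of stabilization. This covers the DSF, and $\beta$-skeletons in every dimension. We then show that for the DT, GG and RNG the upper tail is much heavier, with a speed below $n^d$ for \emph{every} $\alpha>0$. In the plane we obtain the exact rates. For example, the total length of the planar Poisson--Delaunay graph exceeds its mean by $rn^2$ with probability
$$\exp\big(-((6\pi)^{1/3}+o(1))\,(rn^2\log n)^{2/3}\big).$$
For the GG, $6\pi$ is replaced by $8\pi$.

As in \cite{CH,HW}, we separate a concentrated bulk from a condensate. We define the condensate through the empty balls of the Poisson process, so that no control of the effect of inserting a point is needed. For the DT, GG and RNG, the condensate pays for its empty volume and, in addition, a precise multiple of $\log n$ for each endpoint of a long edge. What remains is an extremal problem: to maximize the weight per vertex for a given empty volume. We solve this problem in the plane.

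Section \ref{s:model} states the results, and Section \ref{s:app} applies Theorem \ref{t:1} to the DSF and to $\beta$-skeletons. Sections \ref{s:1}, \ref{s:2} and \ref{s:3} contain the proofs of the three theorems.

\section{Model and main results}\label{s:model}

We write $B_M(x)$ for the closed ball of radius $M$ around $x\in\R^d$, $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $Q_n=[-n/2,n/2]^d$. A \emph{configuration} is a locally finite set $\eta\subseteq\R^d$, and a \emph{hole} of $\eta$ is an open ball disjoint from $\eta$. Throughout, $X$ is a Poisson process of intensity $1$, and $X(F)=\#(X\cap F)$.

A graph is given by a measurable rule that assigns to each $x\in\eta$ a set $\EE_x(\eta)\subseteq\eta\setminus\{x\}$ of out-neighbors. We always assume that the rule commutes with translations and dilations. As in \cite{HW}, the score of a vertex is
$$\xi(x,\eta)=\sum_{y\in\EE_x(\eta)}\omega_{xy}|x-y|^\alpha,$$
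where $\omega_{xy}$ equals $1$, $1-\frac12\mathbf 1\{x\in\EE_y(\eta)\}$ or $\frac12\mathbf 1\{x\in\EE_y(\eta)\}$ in the directed, undirected or bidirected version, respectively. We put
$$S_n(\eta)=\sum_{x\in\eta\cap Q_n}\xi(x,\eta),\qquad H_n=n^{-d}S_n(X),\qquad \mu_\alpha=\E[\xi(0,X\cup\{0\})].$$
The $i$th largest summand of $S_n(X)$ is denoted by $Z_n^{(i)}$, with value $0$ if there are fewer than $i$ summands.

Our first theorem assumes that there are constants $c\in(0,1/4]$ and $D,m_0\in\mathbb N$ with the following properties.
\begin{enumerate}
\item[\textbf{(LOC)}] If $x\in\eta$ and $B_M(x)$ contains no hole of $\eta$ of radius $cM$, then there is a \emph{certificate} $\theta\subseteq\eta\cap B_M(x)$ with $x\in\theta$ and $\#\theta\le D$ such that $\EE_x(\psi)=\EE_x(\eta)$ for all finite $\psi$ with $\theta\subseteq\psi\cap B_M(x)\subseteq\eta$.
\item[\textbf{(FIN2)}] For every $M>0$, each ball of radius $M$ contains at most $D$ vertices having an out-edge longer than $M$.
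\item[\textbf{(INF)}] Let $x\in\psi$, where $m_0\le\#\psi<\infty$, and let $\eta$ be a configuration. If $\EE_x(\psi)\subseteq\EE_x(\psi\cup\{y\})$ for all $y\in\eta$, then $\EE_x(\psi)\subseteq\EE_x(\psi\cup\eta)$.
\end{enumerate}

Let us compare these conditions with those of \cite{HW}. Condition (FIN2) is unchanged, and (INF) is one direction of the condition of the same name. The conditions (FIN) and (CON) of \cite{HW} are dropped. Finally, (LOC) follows from the cone stabilization (STA), which we read, as the proofs in \cite{HW} do, as preserving the directions of the edges at $x$. Indeed, if $c$ is small, each of the cones with apex $x$ contains $\lceil c_{\mathsf{STA}}\rceil$ disjoint balls of radius $cM$ within distance $M/c_{\mathsf{STA}}$ of $x$. If none of them is a hole, then the stabilization region lies in $B_M(x)$, and the set $\theta$ from (STA) is a certificate. Condition (LOC) imposes nothing on in-neighbors or on the position of cones.

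For finite sets $\vp\subseteq\psi$, let $\vp^+=\vp\cup\bigcup_{x\in\vp}\EE_x(\psi)$. The weight and the influence zone of \cite{HW} are
$$W(\vp,\psi)=\sum_{x\in\vp}\xi(x,\psi),\qquad A(\vp,\psi)=\{y\colon \EE_x(\psi)\not\subseteq\EE_x(\psi\cup\{y\})\text{ for some }x\in\vp^+\}.$$
We define
$$I=\inf_{m\ge m_0,\ 1\le i\le m}\ \operatorname*{ess\,inf}_{W(\vp,\psi)\ge1}|A(\vp,\psi)|,$$
where $\vp=\{x_1,\dots,x_i\}$, $\psi=\{x_1,\dots,x_m\}$, and the essential infimum refers to Lebesgue measure on $(\R^d)^m$. Over a null set it equals $\infty$.

\begin{theorem}[Condensates of bounded size]\label{t:1}
Assume {\rm(LOC)}, {\rm(FIN2)} and {\rm(INF)}. Let $\alpha>d$ and $r>0$.
\begin{enumerate}
\item[a)] We have $I>0$ and
\begin{equation}\label{e:main}
\lim_{n\to\infty}n^{-d^2/\alpha}\log\P(H_n>\mu_\alpha+r)=-Ir^{d/\alpha}.
\end{equation}
\item[b)] If $I<\infty$, then for every $\delta>0$ and every sufficiently large fixed $j$,
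$$\lim_{n\to\infty}\P\Big(\Big|n^{-d}\sum_{i\le j}Z_n^{(i)}-r\Big|>\delta\ \Big|\ H_n>\mu_\alpha+r\Big)=0.$$
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite[Theorem 1]{HW}, the constant $I$ agrees with the one given there, since both describe the same limit. In \cite[Theorem 2 a)]{HW}, positivity of the rate is an assumption, and a power of $n$ appears in place of $j$.

We turn to three graphs that violate (FIN2). Let $d\ge2$. Two vertices $x,y$ are adjacent in the DT if they lie on the boundary of a common hole. They are adjacent in the GG if the closed ball with diameter $xy$ contains no further vertex, and in the RNG if the \emph{lune} $B_{|x-y|}(x)\cap B_{|x-y|}(y)$ contains no further vertex. Thus RNG $\subseteq$ GG $\subseteq$ DT. We use the undirected score, so that each edge is shared equally by its endpoints. Let $\Lambda_d$ be the volume of the lune for $|x-y|=1$; in particular, $\Lambda_2=2\pi/3-\sqrt3/2$. For $\gamma>0$, set
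$$J_d(\gamma,r)=\Big(1+\frac d\alpha\Big)\Big(\frac{2d\alpha r}{(d-1)(d+\alpha)\gamma}\Big)^{d/(d+\alpha)}.$$

\begin{theorem}[Exact rates in the plane]\label{t:2}
Let $d=2$, $\alpha>0$ and $r>0$. Put $p=2/(2-\alpha)$ if $\alpha<2$ and $p=\infty$ otherwise. For each of the DT, GG and RNG,
$$\lim_{n\to\infty}(n^2\log n)^{-2/(2+\alpha)}\log\P(H_n>\mu_\alpha+r)=-J_2(\gamma,r),$$
where $\gamma$ equals, respectively,
$$\Big(\frac4\pi\Big)^{\alpha/2}\|(1,1)\|_p,\qquad \Big(\frac4\pi\Big)^{\alpha/2}\big\|(\tfrac12,1,\tfrac12)\big\|_p,\qquad \Lambda_2^{-\alpha/2}\max_{k\in\mathbb N}\frac{k^{1/p}}{k+1}.$$
\end{theorem}

In higher dimensions, the DT and the GG can have quadratically many edges, which changes the speed once more. Let $q=2$ for the DT and the GG in dimension $d\ge3$, and $q=1$ in all other cases.

\begin{theorem}[Higher dimensions]\label{t:3}
Let $d\ge3$, $\alpha>0$ and $r>0$.
\begin{enumerate}
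\item[a)] For the DT, GG and RNG there are $C_1,C_2\in(0,\infty)$, depending only on $d$ and $\alpha$, such that for all large $n$,
$$C_1\le\frac{-\log\P(H_n>\mu_\alpha+r)}{(rn^d(\log n)^q)^{d/(qd+\alpha)}}\le C_2.$$
\item[b)] There is $\alpha_0(d)<\infty$ such that for the RNG and $\alpha\ge\alpha_0(d)$,
$$\lim_{n\to\infty}(n^d\log n)^{-d/(d+\alpha)}\log\P(H_n>\mu_\alpha+r)=-J_d\big(\tfrac12\Lambda_d^{-\alpha/d},r\big).$$
\end{enumerate}
\end{theorem}

\begin{remark}
The RNG satisfies (LOC) and (INF), by the argument in Section \ref{s:beta}. By Theorems \ref{t:2} and \ref{t:3}, the limit in \eqref{e:main} vanishes for this graph. Hence (FIN2) cannot be dropped from Theorem \ref{t:1}.
\end{remark}

\begin{remark}
For $d\ge3$, outside the case b), we determine only the speed and do not prove that the limit exists. We do not treat $\alpha\le d$ for the graphs of Theorem \ref{t:1}.
\end{remark}

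\section{Applications of Theorem \ref{t:1}}\label{s:app}

\subsection{Directed spanning forest}
Order $\R^d$ lexicographically, starting from the last coordinate. In the DSF, the out-neighbor of $x$ is the closest vertex that succeeds $x$, if there is one, with ties resolved by the same order. For $X$, this is almost surely the closest vertex with a larger last coordinate.

If the upper half of $B_M(x)$ contains no hole of radius $M/4$, then the out-neighbor lies in $B_M(x)$ and, together with $x$, forms a certificate. This gives (LOC). Two vertices with out-edges longer than $M$ are more than $M$ apart, since one of them succeeds the other. This gives (FIN2). An edge is destroyed by a set of points only if it is destroyed by one of them, which is (INF).

Call $\psi$ generic if its last coordinates are distinct and its pairwise distances are distinct. Near a generic $\psi$ the graph is constant, and up to a null set $A(\vp,\psi)$ is the union of the upper half-balls determined by the out-edges of $\vp^+$. Thus $W$ and $|A|$ are continuous there. After a dilation by a factor slightly larger than $1$, the constraint $W\ge1$ holds in a neighborhood. Hence $I$ is the ordinary infimum of $|A(\vp,\psi)|$ over generic pairs with $W(\vp,\psi)\ge1$, and it is finite. So the DSF condenses, and its rate is given by the optimization problem of \cite{HW}, as conjectured in \cite[Remark 2]{HW}.

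\subsection{$\beta$-skeletons}\label{s:beta}
Let $d\ge2$, $\beta>1$ and $\vartheta=\arcsin(1/\beta)<\pi/2$. A point $z\notin\{x,y\}$ \emph{blocks} the pair $x,y$ if $\angle xzy>\vartheta$, and the edges are the pairs not blocked by any vertex. Condition (INF) is immediate.

Cover $\R^d$ by finitely many circular cones with apex $x$ and angular diameter less than $\pi-2\vartheta$. In each cone choose a vertex $y\ne x$ closest to $x$. It blocks $x,y'$ for all other vertices $y'$ of that cone. If $c$ is small, the hypothesis of (LOC) gives $|x-y|\le M/\beta$, and by the law of sines all points blocking $x,y$ lie in $B_M(x)$. A certificate therefore consists of $x$, the chosen vertices, and one blocking vertex for each chosen vertex that is not adjacent to $x$.

For (FIN2), let $xy$ be an edge longer than $M$ and let $x'\ne x$ be a vertex with $|x-x'|\le\delta M$. If $\delta=\delta(\beta)$ is small, then $\angle x'xy\ge\pi-\vartheta-\arcsin\delta>\pi/2+\delta$. If $x'y'$ is also an edge longer than $M$, the same bound holds for $\angle xx'y'$. Hence the directions of $y-x$ and $y'-x'$ differ by more than $\delta$. The pigeonhole principle, applied to positions and directions, yields (FIN2).

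\section{Proof of Theorem \ref{t:1}}\label{s:1}

Lemmas \ref{l:reg}, \ref{l:holes} and \ref{l:plant} below are used for all three theorems, so we fix common notation. In the setting of Theorem \ref{t:1}, let $q=1$ and $R=n^{d/\alpha}$. For the DT, GG and RNG, let $c=1/4$ and
$$R=(n^d(\log n)^q)^{1/(qd+\alpha)}.$$
In all cases the speed is $R^d$, and we can fix $b<d/q$ with $R^d=o(n^b)$. Events $G_n$ are called \emph{negligible} if $R^{-d}\log\P(G_n)\to-\infty$. We always take $n$ large. Unless stated otherwise, $C$ denotes constants depending only on $d$, $\alpha$ and the graph. We repeatedly use the Chernoff bound
\begin{equation}\label{e:poi}
\P(X(F)\ge k)\le(e|F|/k)^k,\qquad k>0,
\end{equation}
and the multivariate Mecke formula \cite[Theorem 4.4]{LP}.

Put $\ell=(\log n)^2$. A vertex $x\in\eta$ is \emph{regular} if $B_{2\ell}(x)$ contains no hole of radius $c\ell$. Let $S_n^\reg(\eta)$ be the part of $S_n(\eta)$ coming from regular vertices. We need three facts.
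\begin{enumerate}
\item[(F1)] If $B_M(x)$ contains no hole of radius $cM$, the out-edges of $x$ have length at most $M$.
\item[(F2)] The quantity $\xi(x,\eta)\mathbf 1\{x\text{ is regular}\}$ is determined by $\eta\cap B_{2\ell}(x)$.
\item[(F3)] Almost surely, any $k$ points of $X$ span at most $Ck^q$ edges.
\end{enumerate}
Under (LOC) we have $\EE_x(\eta)=\EE_x(\theta)\subseteq\theta$, which gives (F1). It also gives (F3), because
\begin{equation}\label{e:tail}
\P(B_M(0)\text{ contains a hole of $X$ of radius }cM/2)\le Ce^{-M^d/C}.
\end{equation}
Indeed, such a hole contains one of $C$ fixed cubes of volume $M^d/C$. For (F2), apply (LOC) with $M=\ell$ and $\psi=\eta\cap B_{2\ell}(x)$ to $x$ and to its out-neighbors.

For the DT, GG and RNG, a hole of radius at least $cM$ with $x$ on its boundary contains a hole of radius $cM$ inside $B_M(x)$. This gives (F1) and (F2). Fact (F3) is trivial for $q=2$ and follows from planarity for $d=2$. In the RNG, two edges at a vertex form an angle larger than $\pi/3$, so that degrees are bounded.

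\subsection{Upper bound}
We state three lemmas, deduce the upper bound, and then prove the lemmas.

\begin{lemma}[Concentration of the regular part]\label{l:reg}
We have $\mu_\alpha<\infty$, and for every $\eps>0$ the event $\{|S_n^\reg(X)-\mu_\alpha n^d|>\eps n^d\}$ is negligible.
\end{lemma}

Let $U$ be the union of all holes of $X$ of radius $c\ell$ that lie in $Q_{4n}$, and let $V=|U|$. Let $N^*$ be the number of points of $X$ within distance $3\ell$ of $U$.

\begin{lemma}[Cost of empty volume]\label{l:holes}
For every $t>0$ we have $\P(V>tR^d)\le e^{-(t+o(1))R^d}$, and the event $\{V\le tR^d,\ N^*>R^d\ell^{2d}\}$ is negligible.
\end{lemma}

A hole of radius at least $c\ell$ is a union of holes of radius $c\ell$, and a hole can be shrunk towards any point of its closure. Since $R=o(n)$, we obtain the following fact, whose last part uses (F1).
\begin{enumerate}
\item[(F4)] On $\{V\le tR^d\}$, every hole of radius at least $c\ell$ whose closure meets $Q_{3n}$ lies in $U$ and has radius at most $Ct^{1/d}R$. The out-edges of vertices in $Q_{2n}$ have length at most $Ct^{1/d}R$.
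\end{enumerate}

\begin{lemma}[Cost of boundedly many large scores]\label{l:mecke}
In the setting of Theorem \ref{t:1}, for fixed $j\ge1$ and $s,t>0$,
$$\P\Big(V\le tR^d,\ \sum_{i\le j}Z_n^{(i)}\ge sn^d\Big)\le n^{O(1)}\exp(-Is^{d/\alpha}R^d).$$
\end{lemma}

\begin{proof}[Proof of the upper bound in \eqref{e:main}]
Fix $t>0$ and $\eps\in(0,r/4)$. By Lemmas \ref{l:reg} and \ref{l:holes}, the event
$$G_t=\{V\le tR^d,\ N^*\le R^d\ell^{2d},\ S_n^\reg(X)\le(\mu_\alpha+\eps)n^d\}$$
fails with probability at most $e^{-(t+o(1))R^d}$. We work on $G_t$. The irregular vertices without an out-edge longer than $\ell$ contribute at most $D\ell^\alpha N^*=o(n^d)$ to $S_n(X)$.

For $M\ge\ell$, let $\nu(M)$ be the number of vertices in $Q_n$ with an out-edge longer than $M$. By (F1) and (F4), for each such vertex $x$ the ball $B_M(x)$ contains a hole of radius $cM$ that lies in $U$. A maximal family of these vertices with mutual distances larger than $2M$ thus has at most $CV/M^d$ elements. Covering balls of radius $2M$ by balls of radius $M$ and using (FIN2), we get $\nu(M)\le Ct(R/M)^d$. Hence the vertices whose longest out-edge has length in $(\ell,aR]$ contribute at most
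\begin{equation}\label{e:dyadic}
\sum_{i\ge0\colon 2^i\ell\le aR}D(2^{i+1}\ell)^\alpha\nu(2^i\ell)\le Cta^{\alpha-d}n^d.
\end{equation}
Choose $a>0$ with $Cta^{\alpha-d}\le\eps$ and an integer $j\ge Cta^{-d}$, so that $\nu(aR)\le j$. Then
\begin{equation}\label{e:few}
G_t\cap\{H_n>\mu_\alpha+r\}\subseteq\Big\{\sum_{i\le j}Z_n^{(i)}\ge(r-3\eps)n^d\Big\}.
\end{equation}
By Lemma \ref{l:mecke}, the upper limit in \eqref{e:main} is at most $-\min\{t,I(r-3\eps)^{d/\alpha}\}$. Let $t\to\infty$ and $\eps\to0$.

We also record that this upper limit is negative. By (F4), the choice $a=Ct^{1/d}$ in \eqref{e:dyadic} accounts for all vertices with an out-edge longer than $\ell$ and gives the bound $Ct^{\alpha/d}n^d$. So the left-hand side of \eqref{e:few} is empty if $t$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reg}]
Let $M$ be the least positive integer such that $B_M(0)$ contains no hole of radius $cM$. By (F1), $\xi(0,X\cup\{0\})\le M^\alpha X(B_M(0))$, which is integrable by \eqref{e:tail} and the Cauchy--Schwarz inequality. By \eqref{e:tail} again, the origin is regular with probability tending to one. So the Mecke formula gives $\E S_n^\reg(X)=(\mu_\alpha+o(1))n^d$.

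Divide $Q_n$ into congruent cubes $Q$ with side length in $[\ell,2\ell]$. Let $Y_Q$ be the sum of the scores of the regular vertices in $Q$, and let $N_Q$ be the number of points within distance $2\ell$ of $Q$. Then $N_Q$ is Poisson with mean at most $C\ell^d$, and $Y_Q\le C\ell^\alpha N_Q^q$. Set $Y_Q'=Y_Q\mathbf 1\{N_Q\le n^b\}$. By \eqref{e:poi}, the event that $Y_Q'\ne Y_Q$ for some $Q$ is negligible, and $\sum_Q\E[Y_Q-Y_Q']\to0$.

Let $s=n^{b-d}$. Since $qb<d$, we have $sY_Q'\le C\ell^\alpha n^{qb-d}N_Q\le N_Q/\ell^d$, and hence $\E[(Y'_Q)^2e^{sY'_Q}]\le\ell^C$. The inequality $e^x\le1+x+x^2e^{|x|}$ now yields
$$\E\exp\big(\pm s(Y_Q'-\E Y_Q')\big)\le\exp(s^2\ell^C).$$
By (F2), the cubes fall into $6^d$ classes within each of which the $Y'_Q$ are independent. By Markov's inequality, the centered sum over a class exceeds $\eps' n^d$ in absolute value with probability at most $2\exp(-\eps'sn^d+s^2\ell^Cn^d)=\exp(-(\eps'+o(1))n^b)$. This holds for every $\eps'>0$, and the lemma follows.
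\end{proof}

\begin{proof}[Proof of Lemma \ref{l:holes}]
Fix a grid of cubes of side length $g=(\log n)^{3/2}$, and let $U^-$ be the union of the grid cubes contained in $U$. We use the classical fact that multiplying the common radius of finitely many balls by $\chi\le1$ multiplies the volume of their union by at least $\chi^d$. To see this, cut the union along the Voronoi cells of the centers and shrink each piece towards its center. Take $\chi=1-2\sqrt d\,g/(c\ell)$. Then the shrunken holes lie in $U^-$, and exhausting $U$ by finite unions gives
\begin{equation}\label{e:inner}
|U^-|\ge(1-o(1))V.
\end{equation}
Thus, if $V>tR^d$, there are $k=(t-o(1))R^d/g^d$ empty grid cubes in $Q_{4n}$. This has probability at most $(Cn^d)^ke^{-kg^d}=e^{-(t+o(1))R^d}$.

On $\{V\le tR^d\}$, the set $U^-$ consists of at most $tR^d/g^d$ cubes, so it takes only $e^{o(R^d)}$ values. For each value, the $4\ell$-neighborhood of $U^-$ has volume at most $R^d\ell^d$. This neighborhood contains all points counted by $N^*$. A union bound and \eqref{e:poi} complete the proof.
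\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mecke}]
We follow the corresponding argument of \cite{HW}. Let $\vp$ consist of the vertices in $Q_n$ with the $j$ largest scores. By (F4), these vertices and their out-neighbors have certificates in $Q_{3n}$. Let $\psi$ be the union of these certificates. If necessary, add points of $X\cap Q_{3n}$, which exist by (F4), to ensure $\#\psi\ge m_0$. Then $\#\psi\le m_0+jD^2$, and $\EE_x(\psi)=\EE_x(X)=\EE_x(\psi\cup\{y\})$ for all $x\in\vp^+$ and $y\in X$. Hence $W(\vp,\psi)\ge sn^d$ and $X\cap A(\vp,\psi)=\emptyset$. By the Mecke formula, the probability that such a pair exists is at most
$$\sum_{m=m_0}^{m_0+jD^2}\sum_{i\le m}\int_{Q_{3n}^m}\mathbf 1\{W(\vp,\psi)\ge sn^d\}\,e^{-|A(\vp,\psi)|}\,dx_1\cdots dx_m.$$
By scaling, $|A(\vp,\psi)|\ge I(sn^d)^{d/\alpha}$ for almost all tuples with $W(\vp,\psi)\ge sn^d$.
\end{proof}

\subsection{Lower bound}
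The next lemma shows that planting a condensate does not disturb the bulk. It imposes no condition on the shape of the region that is emptied.

\begin{lemma}[Planting]\label{l:plant}
Fix $\eps>0$, and let $m=m_n$ and $v_n$ be $O(R^d)$. Let $K_1,\dots,K_m\subseteq Q_n$ be disjoint Borel sets and let $P\subseteq K_1\times\dots\times K_m$ be Borel. Let $(F(\mathbf x))_{\mathbf x\in P}$ be a measurable family of sets with $\bigcup_iK_i\subseteq F(\mathbf x)$ and $|F(\mathbf x)|\le v_n$. Suppose that whenever $\mathbf x\in P$ and $\eta\cap F(\mathbf x)=\{x_1,\dots,x_m\}$, the edges longer than $\ell$ contribute at least $(r+\eps)n^d$ to $S_n(\eta)$. Then, for large $n$,
$$\P(H_n>\mu_\alpha+r)\ge\tfrac12|P|e^{-v_n}.$$
\end{lemma}

\begin{proof}[Completion of the proof of Theorem \ref{t:1}]
We may assume $I<\infty$. Given $\eps>0$, there are $m\ge m_0$, $i\le m$, and a set $P_0\subseteq(\R^d)^m$ of positive measure on which $W\ge1$ and $|A|\le I+\eps$. Choose a density point of $P_0$ whose $m$ entries are distinct, and disjoint closed balls $K'_1,\dots,K'_m$ around these entries with total volume at most $\eps$. With $\tau=((r+\eps)n^d)^{1/\alpha}$, set
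$$K_k=\tau K'_k,\qquad P=\tau P_0\cap\prod_kK_k,\qquad F(\mathbf x)=A(\vp,\psi)\cup\bigcup_kK_k,$$
where $\vp=\{x_1,\dots,x_i\}$ and $\psi=\{x_1,\dots,x_m\}$. Then $|F(\mathbf x)|\le(I+2\eps)\tau^d$, and $|P|\ge1$ for large $n$.

If $\eta\cap F(\mathbf x)=\psi$, then by (INF) all out-edges of $\vp^+$ in $\psi$ are present in $\eta$. A pair of vertices that contributes to $W(\vp,\psi)$ lies in $\vp^+$, and its distance is of order $\tau\gg\ell$. In each of the three versions, the total contribution of a pair to the scores of its two vertices is monotone in the set of directed edges between them. Hence Lemma \ref{l:plant} applies, and letting $\eps\to0$ proves \eqref{e:main}. Since the limit was shown to be negative, $I>0$.

For part b), we may assume $\delta<r/2$. Take $t>Ir^{d/\alpha}$ and $\eps=\delta/3$. By \eqref{e:main}, the conditional probability of $G_t$ tends to one, so \eqref{e:few} gives the lower estimate on the sum for all large $j$. The upper estimate follows from Lemma \ref{l:mecke} with $s=r+\delta$, from \eqref{e:main}, and from $I>0$.
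\end{proof}

\begin{proof}[Proof of Lemma \ref{l:plant}]
Since the $K_i$ are disjoint and lie in every $F(\mathbf x)$, at most one $\mathbf x\in P$ satisfies $X\cap F(\mathbf x)=\{x_1,\dots,x_m\}$. Writing $\eta_{\mathbf x}=\{x_1,\dots,x_m\}\cup(X\setminus F(\mathbf x))$, the Mecke formula gives
$$\P(H_n>\mu_\alpha+r)\ge\int_Pe^{-|F(\mathbf x)|}\,\P\big(S_n(\eta_{\mathbf x})>(\mu_\alpha+r)n^d\big)\,d\mathbf x.$$
By (F1), $S_n(\eta_{\mathbf x})\ge S_n^\reg(\eta_{\mathbf x})+(r+\eps)n^d$. We use the notation from the proof of Lemma \ref{l:reg}. With probability tending to one, uniformly in $\mathbf x$, we have $X(F(\mathbf x))\le n^b$, $\max_QN_Q\le\ell^{2d}$ and $S_n^\reg(X)\ge(\mu_\alpha-\eps/2)n^d$. Then $\eta_{\mathbf x}$ differs from $X$ in at most $2n^b$ points. By (F2), each of them affects at most $C$ of the nonnegative variables $Y_Q$. Hence $S_n^\reg(\eta_{\mathbf x})\ge S_n^\reg(X)-n^b\ell^C>(\mu_\alpha-\eps)n^d$.
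\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:2}

From now on, the graph is the DT, GG or RNG. Put $\lambda=2d/(d-1)$. If $q=1$, then $\log R\sim\frac d{d+\alpha}\log n$. By elementary calculus,
\begin{equation}\label{e:J}
J_d(\gamma,r)=\min\Big\{v+\frac{\lambda d}{d+\alpha}\,u\colon u,v>0,\ \gamma uv^{\alpha/d}\ge r\Big\}.
\end{equation}
Here $vR^d$ will be the empty volume and $uR^d/\log n$ the number of vertices in the condensate.

In the plane, let $\kappa=\pi/4$ for the DT and the GG, and $\kappa=\Lambda_2$ for the RNG. For $w\in[0,\infty)^k$ and $v>0$,
\begin{equation}\label{e:holder}
\sup\Big\{\sum_iw_iL_i^\alpha\colon L_i>0,\ \kappa\sum_iL_i^2\le v\Big\}=\|w\|_p\,(v/\kappa)^{\alpha/2}.
\end{equation}
This is H\"older's inequality for $\alpha<2$, and superadditivity of $x\mapsto x^{\alpha/2}$ for $\alpha\ge2$.

\subsection{Upper bound}
Let $\rho=R\ell^{-(4d+2)/\alpha}$. A point of $X\cap Q_{2n}$ is \emph{exposed} if it lies on the boundary of a hole of radius $\rho$. Let $N$ be the number of exposed points. The first lemma says that each of them costs $\lambda\log R$.

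\begin{lemma}[Joint cost of empty volume and exposed points]\label{l:joint}
For all $d\ge2$ and $t>0$,
$$\P(V+\lambda N\log R>tR^d)\le e^{-(t+o(1))R^d}.$$
\end{lemma}

Given $a>0$, we call an edge \emph{long} if it has an endpoint in $Q_n$ and length at least $aR$.

\begin{lemma}[Weight per exposed point]\label{l:weight}
Let $d=2$ and fix $a,t>0$. Almost surely on $\{V+\lambda N\log R\le tR^d\}$, with a deterministic error term,
\begin{equation}\label{e:weight}
\sum_{e\text{ long}}|e|^\alpha\le\gamma NV^{\alpha/d}+o(n^d).
\end{equation}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:2}]
We begin in general dimension. Let $G_t'=G_t\cap\{V+\lambda N\log R\le tR^d\}$, with $G_t$ as in Section \ref{s:1}. This event fails with probability at most $e^{-(t+o(1))R^d}$, and we work on it.

Both endpoints of an edge at an irregular vertex of $Q_n$ are counted by $N^*$. This is clear if the edge has length at most $\ell$. Otherwise, both endpoints lie on the boundary of a hole contained in $U$, by (F4). By (F3), those of these edges that have length at most $2\rho$ contribute at most $C(R^d\ell^{2d})^q\rho^\alpha=o(n^d)$. The others have two exposed endpoints, so there are at most $CN^q\le C(tR^d/\log n)^q$ of them. Therefore, on $G_t'$,
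\begin{equation}\label{e:split}
H_n\le\mu_\alpha+\eps+Ct^qa^\alpha+n^{-d}\sum_{e\text{ long}}|e|^\alpha+o(1).
\end{equation}
Now suppose that $q=1$ and that \eqref{e:weight} holds. Take $t=J_d(\gamma,r')$ with $0<r'<r$. The numbers $v=V/R^d$ and $u=NR^{-d}\log n$ satisfy $v+\frac{\lambda d}{d+\alpha}u\le t$, so \eqref{e:J} gives $n^{-d}\gamma NV^{\alpha/d}=\gamma uv^{\alpha/d}\le r'$. For small $\eps$ and $a$, we conclude that $H_n\le\mu_\alpha+r$ on $G_t'$. Letting $r'\to r$ completes the proof.
\end{proof}

The proof of Lemma \ref{l:joint} covers the exposed points by thin plates. Discretizing positions and normals together is an idea from the approximation of convex bodies \cite{Dud}. The resulting exponent $2/(d-1)$ is familiar from cells with many facets \cite{BCR,BC}.

\begin{proof}[Proof of Lemma \ref{l:joint}]
By Lemma \ref{l:holes}, we may work on $\{V\le tR^d\}$. For each exposed $x$, choose a unit vector $\nu_x$ such that $x+\rho\nu_x$ is the center of a hole of radius $\rho$. Then, for exposed $x,y$,
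\begin{equation}\label{e:normal}
\langle y-x,\nu_x\rangle\le|x-y|^2/(2\rho).
\end{equation}
Define $\delta$ by $\rho^d\delta^{d-1}=\ell$, so that $\delta^2=R^{-\lambda+o(1)}$. Let $\Gamma$ be a maximal set of exposed points that is $\delta$-separated in the metric $\max\{|x-y|/\rho,|\nu_x-\nu_y|\}$.

We first bound $\#\Gamma$. Let $x\ne y$ be in $\Gamma$, and let $z=x+s\rho\nu_x$ and $z'=y+s'\rho\nu_y$ with $s,s'\in[1/8,1/4]$. The distances of $z$ and $z'$ to $X$ are $s\rho$ and $s'\rho$, so $|s-s'|\rho\le|z-z'|$. By \eqref{e:normal}, $\langle x-y,\nu_x-\nu_y\rangle\ge-|x-y|^2/\rho$. Hence
$$4|z-z'|^2\ge|x-y+s\rho(\nu_x-\nu_y)|^2\ge(1-2s)|x-y|^2+s^2\rho^2|\nu_x-\nu_y|^2\ge(\rho\delta/8)^2.$$
Thus the open $\rho\delta/32$-neighborhoods of the segments $x+[1/8,1/4]\rho\nu_x$, $x\in\Gamma$, are disjoint. They lie in $U$, and each has volume at least $\rho^d\delta^{d-1}/C$. It follows that $\#\Gamma\le CtR^d/\ell$.

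Every exposed $y$ is within distance $\delta$ of some $x\in\Gamma$ in the above metric. Then $|y-x|\le\rho\delta$, and \eqref{e:normal}, used at both $x$ and $y$, gives $|\langle y-x,\nu_x\rangle|\le2\rho\delta^2$. Round $x$ to a point $\hat x$ of a fixed $\rho\delta^2$-net of $Q_{2n}$, and $\nu_x$ to a point $\hat\nu$ of a fixed $\delta$-net of the unit sphere. Then $y$ lies in the plate
$$\{z\colon|z-\hat x|\le2\rho\delta,\ |\langle z-\hat x,\hat\nu\rangle|\le4\rho\delta^2\}.$$
There are at most $n^C$ such plates, each of volume at most $C\rho^d\delta^{d+1}=C\ell\delta^2$. So all exposed points lie in a union $\Pi$ of plates with $|\Pi|\le R^{d-\lambda+o(1)}$, and $\Pi$ takes at most $n^{CtR^d/\ell}=e^{o(R^d)}$ values.

Fix $u,v\ge0$ and put $k=uR^d/(\lambda\log R)$. Suppose that $vR^d\le V\le tR^d$ and $N\ge k$. The set $U^-$ from \eqref{e:inner} also takes $e^{o(R^d)}$ values, and we have $X(U^-)=0$ and $X(\Pi\setminus U^-)\ge k$. For fixed values of the two sets, these events are independent. By \eqref{e:poi} and \eqref{e:inner},
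$$\P(vR^d\le V\le tR^d,\ N\ge k)\le e^{o(R^d)}e^{-vR^d}R^{-(\lambda+o(1))k}=e^{-(u+v+o(1))R^d}.$$
For each $\eps>0$, finitely many of these events with $u+v\ge t-\eps$ cover $\{V\le tR^d<V+\lambda N\log R\}$.
\end{proof}

For the GG, the proof of Lemma \ref{l:weight} needs a combinatorial estimate. A finite graph is \emph{layered} if its vertex set is partitioned into linearly ordered sets $Y_0,\dots,Y_k$ and its edge set into $E_1,\dots,E_k$ with $E_i\subseteq Y_{i-1}\times Y_i$, such that no two edges $xy,x'y'\in E_i$ satisfy $x<x'$ and $y>y'$.

\begin{lemma}[Edge counts in layered graphs]\label{l:layer}
A layered graph with $s$ vertices and no subgraph $K_{2,3}$ satisfies
$$\#E_i\le s,\qquad\#E_i+\#E_j\le3s/2\quad(i\ne j),\qquad\sum_i\#E_i\le2s.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:weight}]
Rescale the plane by $1/R$, so that $U$ has area $v\le t$ and long edges have length at least $a$. By (F4), all holes appearing below lie in $U$ and have bounded diameter, and the vertices on their boundaries are exposed. Let $\sigma>0$ be small. Implicit constants may depend on $a,t,\alpha$, and they depend on $\sigma$ only where indicated. We show that for large $n$,
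\begin{equation}\label{e:goal}
\sum_{e\text{ long}}|e|^\alpha\le(\gamma v^{\alpha/2}+\eps_\sigma)N+O_\sigma(1),
\end{equation}
where $\eps_\sigma$ denotes deterministic quantities that tend to zero with $\sigma$. This suffices, since $R^\alpha N=O(n^2)$ and $R^\alpha=o(n^2)$.

\smallskip
\textbf{The DT.} Almost surely the DT is a triangulation of the plane. Give half of the weight of each long edge to each of its two triangles. If all sides of such a triangle have length at least $\sigma$, then its area is at least of order $\sigma^3$, because its circumradius is bounded. There are $O_\sigma(1)$ such triangles, since their interiors are disjoint and lie in $U$.

Every other triangle with positive weight has exactly one side shorter than $\sigma$. Its weight is at most $L^\alpha$, where $L$ is the diameter of its circumdisk. Label its vertices $x,z,y$ counterclockwise such that $|x-z|<\sigma$, and assign the triangle to $x$. Seen from $x$, the direction of the circumcenter arises from that of $z$ by a counterclockwise rotation through $\pi/2-O(\sigma)$. Moreover, $\sin\angle zxy=|y-z|/L$ is bounded away from zero.

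Suppose that another triangle $xz'y'$ is assigned to $x$. By symmetry, we may assume that the direction of $z'$ arises from that of $z$ by a counterclockwise rotation through $\vartheta\in[0,\pi]$. The triangles do not overlap, so $\vartheta\ge\angle zxy$. The point $z'$ is within distance $\sigma$ of $x$ and is not in the open circumdisk of $xzy$, so $|\vartheta-\pi/2|\ge\pi/2-O(\sigma)$. Hence $\vartheta=\pi-O(\sigma)$. Thus at most two triangles are assigned to $x$. If there are two, their circumdisks overlap in area $O(\sigma)$, so their diameters satisfy $\kappa(L_1^2+L_2^2)\le v+O(\sigma)$. Now \eqref{e:holder} with $w=(1,1)$ gives \eqref{e:goal}.

\smallskip
\textbf{The GG and the RNG.} In both graphs, the open disk with an edge as diameter is a hole. We split the long edges into layered graphs that share few vertices.

\emph{Step 1: Corners.} Call $x$ a corner if it has long edges $xy,xy'$ with $\sin\angle yxy'\ge\sigma^4$. The triangle spanned by $x$ and the midpoints $m,m'$ of these edges has area at least $a^2\sigma^4/8$, and by convexity it lies in the Voronoi cell of $x$. It also lies in $U\cup\{x\}$. Indeed, taking $x=0$, each of its points $z\neq0$ satisfies $|z|^2\le\max\{\langle z,m\rangle,\langle z,m'\rangle\}$ and so belongs to one of the two diametral disks. Therefore there are $O_\sigma(1)$ corners.

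\emph{Step 2: Bundles.} The union of the closed diametral disks of the long edges has area at most $t$, and the radii are at least $a/2$. So it has $O(1)$ components, each of diameter $O(1)$. Fix an origin in each component. Describe the line through a long edge by its angle in $[0,\pi)$ with a uniformly random reference direction, and by its signed distance from the origin of its component. Divide $[0,\pi)$ into $\lceil1/\sigma\rceil$ equal intervals, and divide the range of signed distances into intervals of length $\sigma$ with an independent uniform offset. The long edges with the same component and the same two intervals form a \emph{bundle}. There are $O(\sigma^{-2})$ bundles.

If $x$ is not a corner, the lines through its long edges pass through $x$ and have directions within $O(\sigma^4)$ of each other. So these edges lie in one bundle, except with probability $O(\sigma^3)$. Let $s(\mathcal B)$ be the number of vertices of the bundle $\mathcal B$. Taking expectations shows that for some choice of the partition,
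\begin{equation}\label{e:bundles}
\sum_{\mathcal B}s(\mathcal B)\le(1+O(\sigma))N+O_\sigma(1).
\end{equation}

\emph{Step 3: Layers.} Fix a bundle, and take the line through one of its edges as the vertical axis. Then all its vertices have horizontal coordinate $O(\sigma)$. Write each edge as $xy$ with $x$ below $y$, and write $x_2$ for the height of $x$. No vertex of the bundle has height in $[x_2+\sigma,y_2-\sigma]$, since it would lie in the diametral disk. Consequently, two edges $xy,x'y'$ with $x_2\le x_2'$ satisfy either
$$x_2'>y_2-\sigma,\qquad\text{or}\qquad|x_2-x_2'|<\sigma\ \text{ and }\ |y_2-y_2'|<\sigma.$$
Since $\sigma$ is small compared with $a$, the second alternative defines an equivalence relation. Let $E_1,\dots,E_k$ be its classes, from bottom to top; then $k=O(1)$. Choose one edge in each class, and let $L_1,\dots,L_k$ be their lengths. All edges of $E_i$ have length $L_i+O(\sigma)$. The disks (for the GG) or lunes (for the RNG) of the chosen edges overlap in area $O(\sigma)$. Each lies in $U$ up to area $o(1)$, since $\ell/R\to0$. Hence
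\begin{equation}\label{e:area}
\kappa\sum_iL_i^2\le v+O(\sigma).
\end{equation}

Let $Y_i$ consist of the upper endpoints of $E_i$ and the lower endpoints of $E_{i+1}$. By the dichotomy above, these sets are disjoint. Order each of them from left to right, breaking ties arbitrarily. If $x\ne x'$ are lower endpoints of $E_i$, then $|x-x'|=O(\sigma)$ and neither lies in a diametral disk at the other. So $x'-x$ makes an angle $O(\sigma)$ with the horizontal. The same holds for upper endpoints. Hence two edges $xy,x'y'\in E_i$ with $x<x'$ and $y>y'$ would cross, which is impossible in the DT. Thus the bundle is a layered graph.

\emph{Step 4: Counting.} In the RNG, two edges at a vertex form an angle larger than $\pi/3$, so every $E_i$ is a matching. The bundle is therefore a disjoint union of paths, each using every class at most once. A path with $j$ edges has $j+1$ vertices. By \eqref{e:holder} and \eqref{e:area}, its weight is at most $j^{1/p}(v/\kappa)^{\alpha/2}+\eps_\sigma\le(j+1)\gamma v^{\alpha/2}+\eps_\sigma$.

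The planar GG contains no $K_{2,3}$ \cite{MS}. Indeed, one vertex of a plane $K_{2,3}$ lies inside a quadrilateral formed by the others, and so it sees some side under an angle of at least $\pi/2$. Let $L_{(1)}\ge L_{(2)}\ge\cdots$ be the ordered lengths, padded with zeros. Lemma \ref{l:layer} and summation by parts give
$$\sum_i\#E_i\,L_i^\alpha\le s(\mathcal B)\big(L_{(1)}^\alpha+\tfrac12L_{(2)}^\alpha+\tfrac12L_{(3)}^\alpha\big),$$
and we apply \eqref{e:holder} and \eqref{e:area} again.

In both graphs, the bundle has weight at most $(\gamma v^{\alpha/2}+\eps_\sigma)s(\mathcal B)$. Together with \eqref{e:bundles}, this proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:layer}]
Distinct edges of $E_i$ have distinct sums of the ranks of their endpoints, so $\#E_i\le\#Y_{i-1}+\#Y_i$. This proves all assertions except the second one for $|i-j|=1$. It remains to show that a graph with three layers has at most $3s/2$ edges. We use induction on $s$, each time deleting a set of vertices that meets at most $3/2$ times as many edges.

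A vertex of degree at most one can be deleted, so assume that all degrees are at least two. Let $y_1<y_2<\cdots$ be the middle layer. Since edges do not cross, we have the following rule: if $y_i$ has neighbors $x<x'$ in the same layer, then $x$ has no neighbor after $y_i$, and $x'$ has none before $y_i$. Hence $y_1$ has exactly one neighbor in each outer layer, say $x$ and $z$. If deleting $y_1$ creates a vertex of degree one, delete that vertex too. This removes two vertices and three edges.

Otherwise, the same reasoning shows that $y_2$ has exactly one neighbor in each outer layer. Moreover, $x$ and $z$ both have neighbors after $y_2$. Since edges do not cross, $y_2$ is adjacent to $x$ and $z$. For the same reason, if $y_3$ has a neighbor in the layer of $x$, then $x$ is its first neighbor there, and likewise for $z$. As there is no $K_{2,3}$, all neighbors of $y_3$ lie in one layer, say that of $x$. There are exactly two, since the middle one of three would have degree one. By the rule, $x$ has no neighbor after $y_3$. Deleting $y_1,y_2,y_3,x$ therefore removes four vertices and six edges.
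\end{proof}

\subsection{Lower bound}\label{s:low2}
The condensate will consist of many tiny copies of a finite pattern, all of which share the same empty region. Fix gaps $L_1,\dots,L_k>0$. A \emph{pattern} is a finite set of \emph{sites} $(i,\tau,h)$, with level $i\in\{0,\dots,k\}$, position $\tau\in\R$ and offset $h\in\R$, together with a set of \emph{links} between sites of consecutive levels. Sites of the same level must have distinct positions. A link between $(i-1,\tau,h)$ and $(i,\tau',h')$ is \emph{admissible with tilt} $\chi\in\R$ if
\begin{equation}\label{e:adm}
\begin{aligned}
(\bar\tau-\tau)(\bar\tau-\tau'+\chi)&>L_i(\bar h-h)&&\text{for all other sites }(i-1,\bar\tau,\bar h),\\
(\bar\tau-\tau')(\bar\tau-\tau+\chi)&>L_i(h'-\bar h)&&\text{for all other sites }(i,\bar\tau,\bar h).
\end{aligned}
\end{equation}
In a \emph{DT-pattern}, every link is admissible with some tilt. In a \emph{GG-pattern}, every link is admissible with tilt $0$. An \emph{RNG-pattern} has one site on each level. The \emph{density} of a pattern is the vector $w$, where $w_i$ is the number of links between levels $i-1$ and $i$, divided by the total number of sites.

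\begin{lemma}[Optimal patterns]\label{l:patterns}
For any gaps, there are DT-patterns ($k=2$) with densities tending to $(1,1)$, and GG-patterns ($k=3$) with densities tending to $(\frac12,1,\frac12)$. For every $k$, there is an RNG-pattern with density $(1,\dots,1)/(k+1)$.
\end{lemma}

\begin{lemma}[Cost of a pattern]\label{l:realize}
Suppose that there is a pattern for the given graph with gaps $L_i$ and density $w$. If $u\sum_iw_iL_i^\alpha>r$, then
$$\liminf_{n\to\infty}R^{-2}\log\P(H_n>\mu_\alpha+r)\ge-\kappa\sum_iL_i^2-\frac{8u}{2+\alpha}.$$
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:2}]
Let $\gamma uv^{\alpha/2}>r$. By \eqref{e:holder} and Lemma \ref{l:patterns}, there are gaps with $\kappa\sum_iL_i^2\le v$ and a pattern with $u\sum_iw_iL_i^\alpha>r$. Apply Lemma \ref{l:realize}, and optimize over $u,v$ using \eqref{e:J}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:patterns}]
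For the RNG, link the sites $(i,0,0)$ consecutively. For the DT, link each of the sites $(1,j,0)$, $1\le j\le m$, to both $(0,0,0)$ and $(2,0,0)$. With tilt $-j$, condition \eqref{e:adm} reads $(\bar\tau-j)^2>0$. Now let $m\to\infty$.

For the GG, we add sites one at a time. Given a GG-pattern, let $\tau_i$ be the largest position on level $i$. Suppose that for some $i\in\{1,2\}$,
\begin{equation}\label{e:extend}
(\tau_i-\tau_{i+1})/L_{i+1}<(\tau_{i-1}-\tau_i)/L_i,
\end{equation}
and choose $\nu$ strictly between the two sides. Add the site $(i,\zeta,\nu\zeta)$, and link it to the rightmost sites of the levels $i-1$ and $i+1$. We check \eqref{e:adm} with $\chi=0$ as $\zeta\to\infty$.

For an old link tested against the new site, the difference of the two sides is $\zeta^2+O(\zeta)$. For a new link tested against an old site of position $\bar\tau$, the difference is $\omega\zeta+O(1)$, with $\omega$ as follows. If that site has level $i\pm1$, then $\omega=\tau_{i\pm1}-\bar\tau$. If it has level $i$, then $\omega=\tau_{i-1}-\bar\tau-L_i\nu$ for the lower link and $\omega=\tau_{i+1}-\bar\tau+L_{i+1}\nu$ for the upper link. In all cases $\omega>0$, so we obtain a GG-pattern for large $\zeta$.

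Moreover, for large $\zeta$ the new pattern satisfies \eqref{e:extend} with $3-i$ in place of $i$. Start with the sites $(0,0,0)$, $(1,0,0)$, $(2,1,0)$, $(3,0,0)$ and no links, and extend the levels $1$ and $2$ alternately. After $2m$ steps there are $2m+4$ sites, and the three gaps contain $m$, $2m$ and $m$ links.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:realize}]
Let the pattern have $s_0$ sites. Put $j_n=\lceil uR^2/(s_0\log n)\rceil$, $s=R^{-2}$ and $y_i=L_1+\dots+L_i$. Fix a large $T$ and a small $\delta$, depending only on the pattern. For every site $(i,\tau,h)$ and every copy $j\le j_n$, choose one point in the box
$$\{(s(jT+\tau+\tilde\tau),\ y_i+s^2(h+\tilde h))\colon|\tilde\tau|,|\tilde h|\le\delta\}.$$
These boxes are disjoint. Since $sj_n\to0$, the points of level $i$ converge uniformly to $(0,y_i)$.

Let $x,x'$ be the points corresponding to a link between levels $i-1$ and $i$ in some copy. We measure positions relative to this copy and include the perturbations in the notation. For the DT and the GG, let $g$ be the affine function that vanishes on the line $xx'$ and has derivative $1$ in the horizontal direction. With the tilt $\chi$ of the link, set
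$$f(z)=\langle z-x,z-x'\rangle+\chi s\,g(z).$$
Then $\{f\le0\}$ is a disk with $x,x'$ on its boundary, and it is the diametral disk if $\chi=0$. For a chosen point $z=(s\bar\tau,y_{i-1}+s^2\bar h)$ of level $i-1$, we have, uniformly in $\bar\tau$,
$$s^{-2}f(z)=(\bar\tau-\tau)(\bar\tau-\tau'+\chi)-L_i(\bar h-h)+O(s^2).$$
If $z\ne x$ belongs to the same copy, this is positive by \eqref{e:adm}, as $\delta$ is small. If $z$ belongs to another copy, it is positive because $T$ is large. Level $i$ is treated in the same way, using the second line of \eqref{e:adm}.

For the RNG, any point $z\neq x$ of level $i-1$ belongs to another copy, so
\begin{equation}\label{e:rng}
s^{-2}\big(|z-x'|^2-|x-x'|^2\big)=|\bar\tau-\tau'|^2-|\tau-\tau'|^2-2L_i(\bar h-h)+O(s^2)>0.
\end{equation}
Thus $z$ is not in the lune of $x,x'$, and by symmetry neither is any point $z\ne x'$ of level $i$.

The disks or lunes just considered converge uniformly to those of the segments from $(0,y_{i-1})$ to $(0,y_i)$. In particular, they avoid the points of all other levels. Together with the boxes, they lie in a deterministic set $F$ of area $\kappa\sum_iL_i^2+o(1)$. If $F$ contains no further vertex, then every link of every copy is an edge.

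Now dilate by $R$. There are $m=s_0j_n\sim uR^2/\log n$ boxes, each of area $4\delta^2R^2s^3=4\delta^2R^{-4}$. So their product $P$ has measure $\exp(-(8u/(2+\alpha)+o(1))R^2)$. The links have total weight $(1+o(1))mR^\alpha\sum_iw_iL_i^\alpha=(u\sum_iw_iL_i^\alpha+o(1))n^2$. Lemma \ref{l:plant} gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:3}

Lemma \ref{l:joint} and \eqref{e:split} were proved in every dimension, so only geometric arguments remain.

\begin{proof}[Proof of Theorem \ref{t:3} a)]
By (F4), on $G_t'$ there are no long edges if $a=Ct^{1/d}$. Then \eqref{e:split} gives $H_n\le\mu_\alpha+\eps+Ct^{q+\alpha/d}+o(1)$. Taking $\eps=r/5$ and $t=(r/(2C))^{d/(qd+\alpha)}$ proves the upper bound on the probability.

For the lower bound in the RNG, we use the construction of Section \ref{s:low2} with one gap $L$. Let $s=R^{-d/(d-1)}$ and $j_n=\lceil uR^d/(2\log n)\rceil$. Take $j_n$ points $z\in\mathbb Z^{d-1}$ with $|z|\le Cj_n^{1/(d-1)}$, so that $s|z|\to0$. For each of them and each $i\in\{0,1\}$, choose one point in
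$$\{(s(z+\tilde\tau),\ iL+s^2\tilde h)\colon\tilde\tau\in\R^{d-1},\ |\tilde\tau|,|\tilde h|\le\delta\}.$$
For small $\delta$, inequality \eqref{e:rng} holds. So the $j_n$ pairs are edges, provided that a set of volume $\Lambda_dL^d+o(1)$ contains no further vertex. After dilation by $R$, each box has volume of order $R^ds^{d+1}=R^{-\lambda}$, and the edges have total weight $(uL^\alpha/2+o(1))n^d$. Lemma \ref{l:plant} and \eqref{e:J} give, for every $\alpha>0$,
\begin{equation}\label{e:rnglow}
\liminf_{n\to\infty}R^{-d}\log\P(H_n>\mu_\alpha+r)\ge-J_d\big(\tfrac12\Lambda_d^{-\alpha/d},r\big).
\end{equation}

For the GG and the DT, we use a quantitative version of the known Gabriel graphs with quadratically many edges \cite{CEG}. For $1\le i\le m$, let $\tau_i=i/m^3$, and define points of $\R^3\subseteq\R^d$ by
$$x_i=(\tau_i,0,\tau_i^2/2),\qquad y_i=(0,\tau_i,1-\tau_i^2/2).$$
For $k\ne i$, every $j$, and large $m$,
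$$\langle x_i-x_k,y_j-x_k\rangle=\tfrac12(\tau_i-\tau_k)^2+O(m^{-8})\ge\tfrac13m^{-6},$$
and the same holds with $x$ and $y$ interchanged. These inner products remain positive if each point moves within a ball of radius $m^{-9}$. So all $m^2$ pairs $x_iy_j$ are Gabriel edges, and hence Delaunay edges, provided that $B_2(0)$ contains no further vertex.

Dilate by $LR$, where $L^{2d+\alpha}=2r$, and take $m=\lceil(LR)^d/\log n\rceil$. The edges have total weight $(2r+o(1))n^d$, and each of the $2m$ balls has volume at least $n^{-C}$. By Lemma \ref{l:plant}, $\P(H_n>\mu_\alpha+r)\ge\exp(-C(LR)^d)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3} b)]
The lower bound is \eqref{e:rnglow}. By the proof of the upper bound in Theorem \ref{t:2}, it remains to show \eqref{e:weight} with $\gamma=\Lambda_d^{-\alpha/d}/2$.

Let $xy$ and $xy'$ be the longest and the second longest of the long edges at a vertex $x$, with lengths $L$ and $\chi L$. In a plane containing $x,y,y'$, let $z$ complete $x,y'$ to an equilateral triangle, on a side of the line $xy'$ not containing $y$. Since $\angle yxy'>\pi/3$, we have $\angle zxy\ge2\pi/3$. So the open ball of radius $\chi L/2$ around $z$ misses the lune of $xy$. It meets the lune of $xy'$ in a set of volume $c_d\Lambda_d(\chi L)^d$, where $c_d>0$ depends only on $d$. Both lunes lie in $U$ up to volume $o(R^d)$. Hence
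$$\Lambda_dL^d(1+c_d\chi^d)\le V+o(R^d).$$
This also holds, with $\chi=0$, if $x$ has only one long edge.

Let $\Delta_d$ bound the degrees, and suppose that $\alpha\ge\alpha_0(d)=d\max\{1,\Delta_d/c_d\}$. By Bernoulli's inequality, the long edges at $x$ have total weight at most
$$L^\alpha(1+\Delta_d\chi^d)\le L^\alpha(1+c_d\chi^d)^{\alpha/d}\le(V/\Lambda_d)^{\alpha/d}+o(R^\alpha).$$
Summing over the $N=O(R^d/\log n)$ exposed points counts every long edge twice and yields \eqref{e:weight}.
\end{proof}

\end{document}
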